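\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\wsq}{{\textstyle\bigwedge^2}}

\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

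\begin{document}
\title[Stable birational types of quotients]{Stable birational types of quotient spaces by finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify, up to stable birational equivalence, the linear quotients by almost all finite groups whose central quotient is an elementary abelian $p$-group. Two of these quotients are stably birational if and only if the groups are isoclinic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $V$ be a faithful representation of a finite group $G$ over an algebraically closed field $k$ of characteristic zero. Up to stable isomorphism, the field of invariants
$$
K_G=k(V)^G=k(V/G)
$$
does not depend on $V$. Noether's problem asks whether it is rational (see \cite{CTS}). For alternating groups this has just been settled affirmatively \cite{STZ}. It fails in general: Saltman \cite{saltman} and Bogomolov \cite{Bog} found groups for which the unramified Brauer group $\Br_\nr(K_G)$ is nonzero. Kresch and Tschinkel \cite{KT} have shown how to compute this invariant for the quotient of any rational variety by a finite group.

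Behind Noether's problem lies a classification problem: which groups have stably birational quotients? The following is known.
\begin{itemize}
\item[(1)] Isoclinic groups have stably birational quotients. This was asked in \cite{HKK} and proved by Bogomolov and B\"ohning \cite[Thm.\ 6]{BB}; the corresponding statement for $\Br_\nr$ is due to Moravec \cite{moravec}.
\item[(2)] The converse is false, even for irrational quotients. Hoshi \cite{hoshi} showed that the eleven isoclinism families of groups of order $128$ with $\Br_\nr\ne 0$ give at most three stable birational types.
\item[(3)] To our knowledge, irrational linear quotients have been told apart only by the isomorphism types of $\Br_\nr$ and of higher unramified cohomology groups, as in \cite{peyre}, \cite{HKY}. When $|G|=p^n$, the order of $\Br_\nr(K_G)$ is at most $p^{n(n-1)/2}$ \cite{green}. This leaves $e^{O(n)}$ possibilities, against $p^{(2/27+o(1))n^3}$ groups \cite{higman}, \cite{sims}.
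\end{itemize}

We prove the converse of (1) for a large class of groups. Fix a prime $p$. We call $G$ \emph{admissible} if $G/Z(G)$ is a nontrivial elementary abelian $p$-group and:
\begin{itemize}
\item[(C)] any two commuting elements of $G$ generate a cyclic subgroup of $G/Z(G)$;
\item[(D)] $G$ has no irreducible representation of dimension $p$, $p^2$, or $p^3$.
\end{itemize}
Our main result (Theorem \ref{thm.main}) is a Torelli theorem: for admissible $G_1$ and $G_2$,
\begin{equation}
\label{eqn.torelli}
\text{$K_{G_1}$, $K_{G_2}$ are stably isomorphic}\iff\text{$G_1$, $G_2$ are isoclinic}.
\end{equation}
Among the isoclinism classes with $G/Z(G)\cong(\Z/p\Z)^d$, the proportion of admissible ones tends to $1$ as $d\to\infty$. As a consequence, the groups of order $p^n$ give at least
$$
p^{n^3/27-O(n^2)}
$$
stable birational types, all with the same unramified Brauer group (Theorem \ref{thm.count}). We also determine when one admissible quotient is a retract of another, and when two products of such quotients are stably birational. For quotients of products of Grassmannians, under analogous hypotheses, the stable birational type of the quotient determines the group \emph{and} the action, up to equivariant stable birationality.

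The new point is that $\Br_\nr$, taken together with the \emph{index} of each class, is a complete invariant in these cases. The classes of index $p$ form a projected Grassmannian cone inside $\Br_\nr$, and the group can be read off from it. The computation of indices follows \cite{SVdB}, \cite{blanchet}, \cite{MPW}, and \cite{KM}, and the linear algebra is a variant of a theorem of Chow \cite{chow}. Over a fixed ground field, products of conics and of Brauer--Severi surfaces were classified by Brauer classes in \cite{kollar} and \cite{hogadi}; here no base is given, and it has to be recovered. The theorem runs in the opposite direction to the anabelian program of Bogomolov and Tschinkel \cite{BT}, which recovers a field from a Galois group of class two.

The result has limits. Both groups in \eqref{eqn.torelli} must be admissible, as (2) shows that some hypothesis is needed. Condition (C) forces $|[G,G]|\ge |G/Z(G)|/p$, and this excludes the groups that dominate the enumeration by order. We do not close the resulting gap between the exponents $1/27$ and $2/27$.

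Section \ref{sect:gen} collects background material. We compute indices in Section \ref{sect:index} and carry out the linear algebra in Section \ref{sect:recon}. The classification is proved for Grassmannians in Section \ref{sect:grass} and for linear actions in Section \ref{sect:linear}. Section \ref{sect:count} contains the counting results and explicit examples.

\section{Generalities}
\label{sect:gen}
Throughout, $k$ is algebraically closed of characteristic zero, $p$ is a prime, and $\mu_p\subset k^\times$ is identified with $\F_p$.

\subsection*{Alternating forms}
Let $E$ be a finite-dimensional $\F_p$-vector space. An element of $\wsq E$ is \emph{decomposable} if it has the form $x\wedge y$; zero is allowed. The \emph{length} $\ell(\omega)$ of $\omega\in\wsq E$ is the least number of decomposable elements with sum $\omega$. It equals half the rank of $\omega$.

A nonzero decomposable element $x\wedge y$ determines a plane $\langle x,y\rangle\subset E$. The sum of two such elements is decomposable if and only if their planes meet nontrivially. Planes that meet pairwise nontrivially have a common line or lie in a subspace of dimension $3$. Hence a linear subspace of $\wsq E$ of dimension at least $4$, consisting of decomposable elements, is contained in $x\wedge E$ for some $x\neq 0$.

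Now let $\Gamma$ be an elementary abelian $p$-group, with dual $\Gamma^\vee=\Hom(\Gamma,\F_p)$. Sending a cocycle $c$ to the form $(g,h)\mapsto c(g,h)/c(h,g)$ gives an identification
$$
\rH^2(\Gamma):=\rH^2(\Gamma,k^\times)\cong\wsq\Gamma^\vee,
$$
compatible with restriction to subgroups. The twisted group algebra of $\gamma\in\rH^2(\Gamma)$ is a product of matrix algebras of size $p^{\ell(\gamma)}$. So every irreducible projective representation of class $\gamma$ has dimension $p^{\ell(\gamma)}$.

\subsection*{Isoclinism}
Two finite groups are \emph{isoclinic} if there are isomorphisms between their central quotients and between their commutator subgroups that are compatible with the commutator maps.

Suppose that $\Gamma=G/Z(G)$ is an elementary abelian $p$-group. Then the commutator induces a surjection $\wsq\Gamma\to[G,G]$, and dually we get a subspace
$$
\Am(G)=\{\chi\circ[\ ,\ ]\,|\,\chi\in\Hom([G,G],\F_p)\}\subset\wsq\Gamma^\vee.
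$$
Two such groups are isoclinic if and only if some isomorphism of the central quotients identifies these subspaces.

Conversely, let $M\subset\wsq\Gamma^\vee$ be a subspace whose elements have no nonzero common radical vector. Choose a basis $g_1,\dots,g_d$ of $\Gamma$, and define a bilinear map $b\colon\Gamma\times\Gamma\to M^\vee$ by
\begin{equation}
\label{eqn.cocycle}
b(g_i,g_j)(\omega)=\begin{cases}\omega(g_i,g_j),&i<j,\\ 0,&i\ge j.\end{cases}
\end{equation}
The central extension $G$ with cocycle $b$ has order $p^{d+\dim M}$, central quotient $\Gamma$, and $\Am(G)=M$.

\subsection*{Index}
For a function field $K$ over $k$, the group $\Br_\nr(K)\subset\Br(K)$ is the Brauer group of any smooth projective model. The \emph{index} $\ind(\alpha)$ of $\alpha\in\Br(K)$ is the degree of the division algebra in the class $\alpha$. The inclusion $K\subset K(t)$ induces an isomorphism of unramified Brauer groups and preserves indices. Thus the pair
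$$
(\Br_\nr(K),\ind)
$$
is a stable birational invariant.

We say that $K_1$ is a \emph{retract} of $K_2$ if there are smooth varieties $U_1$ and $U_2$, with $k(U_i)$ purely transcendental over $K_i$, and morphisms $U_1\to U_2\to U_1$ whose composite is the identity. This depends only on the stable isomorphism classes of the fields. Fields that are retracts of each other need not be stably isomorphic, by \cite{GLX}.

\begin{lemm}
\label{lem.retract}
If $K_1$ is a retract of $K_2$, then there are homomorphisms
$$
\Br_\nr(K_1)\stackrel{\rho}\longrightarrow\Br_\nr(K_2)\stackrel{\iota}\longrightarrow\Br_\nr(K_1),\qquad \iota\rho=\mathrm{id},
$$
neither of which increases the index.
\end{lemm}

\begin{proof}
We may assume $K_i=k(U_i)$. Choose smooth proper compactifications $X_i$ of $U_i$. The rational maps between $X_1$ and $X_2$ are defined in codimension $1$. By purity they induce homomorphisms $\rho$ and $\iota$ of Brauer groups, and $\iota\rho=\mathrm{id}$.

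The index does not increase under field extension. It remains to see that the index of a class in $\Br(X_i)$ at any point divides its index at the generic point. A regular system of parameters reduces this to the case of a discrete valuation ring. After completion, an unramified class has the same index as its reduction.
\end{proof}

\subsection*{Projectively linear actions}
Let $U_1,\dots,U_s$ be projective representations of an elementary abelian $p$-group $\Gamma$, with classes $\gamma_i\in\rH^2(\Gamma)$. We consider
\begin{equation}
\label{eqn.Y}
Y=\Gr(r_1,U_1)\times\dots\times\Gr(r_s,U_s),\qquad 1\le r_i<\dim U_i.
\end{equation}
We assume that $\Gamma$ acts faithfully on $Y$, and we put $K=k(Y)^\Gamma$. The tautological subbundle and quotient bundle of the $i$th factor are denoted by $S_i$ and $Q_i$.

By \cite[Sections 2 and 4]{KT}, there are inclusions
$$
\Br_\nr(K)\subset\Br([Y/\Gamma])\subset\Br(K)
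$$
and an exact sequence
$$
\Pic(Y)^\Gamma\to\rH^2(\Gamma)\to\Br([Y/\Gamma])\to\rH^1(\Gamma,\Pic(Y)).
$$
The image of the first map is the Amitsur group $\Am(Y,\Gamma)$. Here $\Gamma$ acts trivially on $\Pic(Y)$, which has the basis $\det(S_i)$. So the last term vanishes, and
$$
\Br([Y/\Gamma])=\rH^2(\Gamma)/\Am(Y,\Gamma),
$$
where
$$
\Am(Y,\Gamma)=\langle r_1\gamma_1,\dots,r_s\gamma_s\rangle=\langle\gamma_i\,|\,p\nmid r_i\rangle.
$$
We write $\alpha_K$ for the image of $\alpha\in\rH^2(\Gamma)$ in $\Br(K)$.

\begin{lemm}
\label{lem.unramified}
Suppose that $\Am(Y,\Gamma)$ restricts nontrivially to every subgroup of $\Gamma$ of rank $2$. Then
$$
\Br_\nr(K)=\rH^2(\Gamma)/\Am(Y,\Gamma).
$$
\end{lemm}

\begin{proof}
By Bogomolov's criterion (\cite{Bog}, \cite[Thm.\ 6.1]{CTS}), a class in $\Br(K)$ is unramified if its image in $\Br(k(Y)^A)$ is unramified for every bicyclic subgroup $A\subset\Gamma$. If $A$ is cyclic, then $\rH^2(A)=0$. If $A$ has rank $2$, then $\rH^2(A)\cong\Z/p\Z$ is generated by the restriction of an element of $\Am(Y,\Gamma)$. In both cases $\alpha_K$ maps to zero in $\Br(k(Y)^A)$, for every $\alpha\in \rH^2(\Gamma)$.
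\end{proof}

\section{Indices of Brauer classes}
\label{sect:index}
We keep the notation of \eqref{eqn.Y}. Let $\alpha\in\rH^2(\Gamma)$ be represented by a cocycle $c$. An \emph{$\alpha$-twisted sheaf} is a coherent sheaf on $Y$ with lifts of the actions of the elements of $\Gamma$, which compose up to the scalars $c(g,h)$. Twists add under tensor product. The bundles $S_i$ and $Q_i$ are $\gamma_i$-twisted. The cohomology groups of an $\alpha$-twisted sheaf are projective representations of class $\alpha$, so their dimensions are divisible by $p^{\ell(\alpha)}$.

\begin{lemm}
\label{lem.rank}
The index of $\alpha_K$ is the greatest common divisor of the ranks of the $\alpha$-twisted sheaves on $Y$.
\end{lemm}

\begin{proof}
The generic fiber of an $\alpha$-twisted sheaf is a module over the crossed product algebra of $k(Y)/K$ with cocycle $c$. This algebra has degree $|\Gamma|$ and class $\pm\alpha_K$. Its simple module has dimension $|\Gamma|\ind(\alpha_K)$ over $K$, hence dimension $\ind(\alpha_K)$ over $k(Y)$.

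Conversely, the simple module is the generic fiber of an $\alpha$-twisted sheaf. To see this, choose a coherent subsheaf of the associated constant sheaf that spans the module, and take the sum of its translates.
\end{proof}

The next statement is an equivariant form of the index reduction formulas of \cite{SVdB}, \cite{blanchet}, and \cite{MPW}; for linear actions, compare \cite[Thm.\ 4.4]{KM}. We include a proof.

\begin{prop}
\label{prop.index}
Let $e_i$ be the $p$-adic valuation of $r_i$. For $\alpha\in\rH^2(\Gamma)$ we have $\ind(\alpha_K)=p^m$, where
$$
m=\min_{(a_i)\in\F_p^s}\Big(\ell\big(\alpha+\sum_i a_i\gamma_i\big)+\sum_{i:\,a_i\ne 0}e_i\Big).
$$
\end{prop}

\begin{proof}
All classes involved are $p$-torsion, so their indices are powers of $p$. Apply Lemma \ref{lem.rank} to $S_i$: every multiple of $(\gamma_i)_K$ has index dividing $p^{e_i}$. Apply it to the trivial bundle whose fiber is an irreducible projective representation of class $\beta$: the index of $\beta_K$ divides $p^{\ell(\beta)}$. Since the index of a sum divides the product of the indices, $\ind(\alpha_K)$ divides $p^m$.

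For the converse, let $\cF$ be an $\alpha$-twisted sheaf. The diagonal of $Y\times Y$ has a Koszul resolution \cite{kapranov}, whose terms are sums of the bundles
$$
\bigotimes_i\sS^{\lambda_i}(S_i)\boxtimes\bigotimes_i\sS^{\lambda_i'}(Q_i^\vee).
$$
Here $\lambda=(\lambda_1,\dots,\lambda_s)$ runs over tuples of partitions, $\lambda_i'$ is the conjugate partition, and $\sS^{\lambda_i}$ is the Schur functor. We tensor the resolution with the pullback of $\cF$ from the second factor, push forward to the first factor, and take ranks:
$$
\rk(\cF)=\sum_\lambda\pm\prod_i\rk\big(\sS^{\lambda_i}(S_i)\big)\cdot\chi\Big(Y,\cF\otimes\bigotimes_i\sS^{\lambda_i'}(Q_i^\vee)\Big).
$$

Fix $\lambda$, and let $a_i$ be the class of $-|\lambda_i|$ in $\F_p$. The sheaf in the Euler characteristic has twist $\alpha+\sum a_i\gamma_i$. So this Euler characteristic is divisible by $p^{\ell(\alpha+\sum a_i\gamma_i)}$. The determinant of the representation $\sS^{\lambda_i}$ of $\GL_{r_i}$ is an integer power of $\det$. Evaluating on scalars shows that $r_i$ divides $|\lambda_i|\rk(\sS^{\lambda_i}(S_i))$. Hence $p^{e_i}$ divides $\rk(\sS^{\lambda_i}(S_i))$ whenever $a_i\ne 0$. Every term of the sum is therefore divisible by $p^m$, and Lemma \ref{lem.rank} completes the proof.
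\end{proof}

\section{Reconstruction}
\label{sect:recon}
In this section $E_1$ and $E_2$ are $\F_p$-vector spaces of finite dimension at least $5$. The first lemma is close to the results of \cite{chow}.

\begin{lemm}
\label{lem.preserver}
Let $R\colon\wsq E_1\to\wsq E_2$ and $I\colon\wsq E_2\to\wsq E_1$ be linear maps that send decomposable elements to decomposable elements, with $IR=\mathrm{id}$. Then there are $c\in\F_p^\times$ and linear maps $\varphi\colon E_1\to E_2$ and $\psi\colon E_2\to E_1$ such that
$$
\psi\varphi=\mathrm{id},\qquad R=c\,\wsq\varphi,\qquad I=c^{-1}\wsq\psi.
$$
\end{lemm}

\begin{proof}
We treat $R$ first. Let $x_1,\dots,x_d$ be a basis of $E_1$. The subspace $R(x_i\wedge E_1)$ has dimension $d-1\ge 4$ and consists of decomposable elements. So it lies in $y_i\wedge E_2$, for some $y_i\ne 0$.

For $i\ne j$, the vectors $y_i$ and $y_j$ are independent. Otherwise $R$ would send the element $x_i\wedge u+x_j\wedge v$, which has length $2$ for suitable $u$ and $v$, to a decomposable element, and applying $I$ would give a contradiction. Hence
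$$
R(x_i\wedge x_j)=c_{ij}\,y_i\wedge y_j,\qquad c_{ij}=c_{ji}\in\F_p^\times.
$$
The elements $R(x_1\wedge x_j)$, $j>1$, are independent, so $y_1,\dots,y_d$ are independent. We rescale $y_2,\dots,y_d$ so that $c_{1j}=1$ for all $j>1$. For distinct $i,j,h>1$, the element
$$
R\big((x_1+x_i)\wedge(x_j+x_h)\big)=y_1\wedge(y_j+y_h)+y_i\wedge(c_{ij}y_j+c_{ih}y_h)
$$
is decomposable, which forces $c_{ij}=c_{ih}$. So the $c_{ij}$ with $i,j>1$ have a common value $c$. With $\varphi(x_1)=c^{-1}y_1$ and $\varphi(x_j)=y_j$ for $j>1$, we obtain $R=c\wsq\varphi$.

We now regard $E_1$ as a subspace of $E_2$ via $\varphi$, and we replace $I$ by $cI$. Then $I$ is the identity on $\wsq E_1$. Fix $z\in E_2$. For $u,v\in E_1$, the element
$$
I((z+u)\wedge v)=I(z\wedge v)+u\wedge v
$$
is decomposable. This implies $I(z\wedge v)\in v\wedge E_1$. Indeed, otherwise $v\neq 0$ and the plane of $I(z\wedge v)$ does not contain $v$, and any $u$ outside the span of this plane and $v$ gives an element of length $2$.

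Write $I(z\wedge x_i)=w_i\wedge x_i$ with $w_i\in E_1$. Taking $v=x_i+x_j$, we find $(w_i-w_j)\wedge x_i\wedge x_j=0$. So the $h$th coordinate of $w_i$ is the same for all $i\ne h$. Let $\psi(z)\in E_1$ be the vector with these coordinates. Then
$$
I(z\wedge v)=\psi(z)\wedge v\qquad\text{for all $v\in E_1$}.
$$
This property characterizes $\psi(z)$, so $\psi$ is linear and is the identity on $E_1$.

Finally, let $z,z'\in\ker(\psi)$. For all $u,v\in E_1$, the element
$$
I\big((z+u)\wedge(z'+v)\big)=I(z\wedge z')+u\wedge v
$$
is decomposable. If $I(z\wedge z')$ were nonzero, we could choose $u$ and $v$ spanning a plane that meets its plane trivially. So $I(z\wedge z')=0$. As $E_2=E_1\oplus\ker(\psi)$, this proves $I=\wsq\psi$.
\end{proof}

\begin{prop}
\label{prop.recon}
For $i=1$, $2$, let $M_i\subset\wsq E_i$ be a subspace with no nonzero element of length at most $3$. Let $W_i=\wsq E_i/M_i$, and let $D_i\subset W_i$ be the image of the set of decomposable elements. Suppose that $\rho\colon W_1\to W_2$ and $\iota\colon W_2\to W_1$ are linear maps with
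$$
\iota\rho=\mathrm{id},\qquad\rho(D_1)\subset D_2,\qquad\iota(D_2)\subset D_1.
$$
Then there are $c$, $\varphi$, $\psi$ as in Lemma \ref{lem.preserver} such that
$$
\wsq\varphi(M_1)\subset M_2,\qquad\wsq\psi(M_2)\subset M_1,
$$
and $\rho$ and $\iota$ are induced by $c\wsq\varphi$ and $c^{-1}\wsq\psi$. If $\rho$ is bijective, then so is $\varphi$, and $\wsq\varphi(M_1)=M_2$.
\end{prop}

\begin{proof}
By the hypothesis on $M_i$, each element of $D_i$ has a unique decomposable representative. For $x,y\in E_1$, let $t(x,y)\in\wsq E_2$ be the decomposable representative of the image of $x\wedge y$ under $\rho$. The element
$$
t(x,y+y')-t(x,y)-t(x,y')
$$
lies in $M_2$ and has length at most $3$, so it vanishes. The same holds in the first variable, and $t(x,x)=0$. Thus $t$ is bilinear and alternating. It defines a linear map $R\colon\wsq E_1\to\wsq E_2$ that lifts $\rho$ and preserves decomposability. In the same way we obtain a lift $I$ of $\iota$.

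By uniqueness of decomposable representatives, $IR$ fixes every decomposable element, so $IR=\mathrm{id}$. If $\rho$ is bijective, then likewise $RI=\mathrm{id}$. The assertions now follow from Lemma \ref{lem.preserver}.
\end{proof}

\section{Grassmannians}
\label{sect:grass}
We call the action of $\Gamma$ on the variety $Y$ of \eqref{eqn.Y} \emph{admissible} if:
\begin{itemize}
\item[(C)] $\Am(Y,\Gamma)$ restricts nontrivially to every subgroup of rank $2$;
\item[(D)] $\Am(Y,\Gamma)$ is nonzero and has no nonzero element of length at most $3$;
\item[(E)] each $r_i$ is either prime to $p$ or divisible by $p^2$.
\end{itemize}
By (D), the rank of $\Gamma$ is at least $8$.

\begin{lemm}
\label{lem.indexp}
For an admissible action we have
$$
\Br_\nr(K)=\wsq\Gamma^\vee/\Am(Y,\Gamma),
$$
and a class has index at most $p$ if and only if it has a decomposable representative.
\end{lemm}

\begin{proof}
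The first assertion is Lemma \ref{lem.unramified}. For the second we use Proposition \ref{prop.index}. A decomposable form gives a class of index at most $p$. Conversely, suppose that the minimum in Proposition \ref{prop.index} is at most $1$ and is attained at $(a_i)$. By (E), we have $e_i=0$ whenever $a_i\ne 0$. So $\sum a_i\gamma_i$ lies in $\Am(Y,\Gamma)$, and $\alpha+\sum a_i\gamma_i$ has length at most $1$.
\end{proof}

Two $\Gamma$-varieties are \emph{equivariantly stably birational} if they become equivariantly birational after taking products with projective spaces on which $\Gamma$ acts trivially.

\begin{lemm}
\label{lem.twist}
Let $Y_1$ and $Y_2$ be as in \eqref{eqn.Y}, for the same group $\Gamma$. Suppose that each $\alpha\in\rH^2(\Gamma)$ has the same index over $k(Y_1)^\Gamma$ as over $k(Y_2)^\Gamma$. Then $Y_1$ and $Y_2$ are equivariantly stably birational.
\end{lemm}

\begin{proof}
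Put $K_1=k(Y_1)^\Gamma$. The field $k(Y_1\times Y_2)^\Gamma$ is the function field of the twist of $Y_2$ by the Galois extension $k(Y_1)/K_1$. A factor $\Gr(r,U)$ of $Y_2$, of class $\gamma$, twists to the variety of right ideals of reduced dimension $r$ in a central simple algebra of class $\pm\gamma_{K_1}$. Such a variety is rational over $K_1$ as soon as the index of the algebra divides $r$ \cite{blanchet}.

By Lemma \ref{lem.rank}, the index of $\gamma$ over $k(Y_2)^\Gamma$ divides $r$. By hypothesis the same holds over $K_1$. So $k(Y_1\times Y_2)^\Gamma$ is purely transcendental over $K_1$. Tensoring with $k(Y_1)$ over $K_1$, we see that $Y_1\times Y_2$ is equivariantly birational to $Y_1\times\PP^{\dim Y_2}$. The situation is symmetric in $Y_1$ and $Y_2$.
\end{proof}

\begin{theo}
\label{thm.grass}
For $i=1$, $2$, let an elementary abelian $p$-group $\Gamma_i$ act admissibly on a product of Grassmannians $Y_i$, and put $K_i=k(Y_i)^{\Gamma_i}$. The following are equivalent.
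\begin{itemize}
\item[(i)] The quotients $Y_1/\Gamma_1$ and $Y_2/\Gamma_2$ are stably birational.
\item[(ii)] The fields $K_1$ and $K_2$ are retracts of each other.
\item[(iii)] There is an isomorphism $\Br_\nr(K_1)\cong\Br_\nr(K_2)$ that preserves the index.
\item[(iv)] There is an isomorphism $\Gamma_1\cong\Gamma_2$ under which $Y_1$ and $Y_2$ are equivariantly stably birational.
\end{itemize}
\end{theo}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume (ii). The map $\rho$ of Lemma \ref{lem.retract} is injective and preserves the index. There is also an injection in the other direction. Since both groups are finite, $\rho$ is an isomorphism, which proves (iii).

Assume (iii), and let $\rho$ be the given isomorphism. By Lemma \ref{lem.indexp}, we may apply Proposition \ref{prop.recon} with
$$
E_i=\Gamma_i^\vee,\qquad M_i=\Am(Y_i,\Gamma_i),\qquad\iota=\rho^{-1}.
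$$
We identify $\Gamma_1$ and $\Gamma_2$ by means of the resulting isomorphism $\varphi$. Then $\rho(\alpha_{K_1})=c\,\alpha_{K_2}$ for all $\alpha\in\rH^2(\Gamma_1)$, with $c\in\F_p^\times$. The classes $\alpha_{K_2}$ and $c\,\alpha_{K_2}$ generate the same subgroup and hence have the same index. So the hypothesis of Lemma \ref{lem.twist} is satisfied, and (iv) follows.
\end{proof}

\section{Linear actions}
\label{sect:linear}
Let $G$ be a nonabelian finite group such that $\Gamma=G/Z(G)$ is an elementary abelian $p$-group. Let $U_1,\dots,U_s$ be its irreducible representations of dimension greater than $1$. They are projective representations of $\Gamma$, and we put
$$
Y_G=\PP(U_1)\times\dots\times\PP(U_s).
$$

\begin{lemm}
\label{lem.linear}
The group $\Gamma$ acts faithfully on $Y_G$, the field $k(Y_G)^\Gamma$ is stably isomorphic to $K_G$, and
$$
\Am(Y_G,\Gamma)=\Am(G).
$$
The group $G$ is admissible if and only if the action on $Y_G$ is admissible.
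\end{lemm}

\begin{proof}
An element of $G$ that acts by a scalar in every irreducible representation is central. This gives the first assertion.

Let $V$ be the direct sum of all irreducible representations of $G$, and let $V^\circ\subset V$ be the locus where every component is nonzero. Then $V^\circ\to Y_G$ is a torsor under the torus $T$ that rescales the components. The action of $T$ commutes with that of $G$, and $Z(G)$ acts through an embedding in $T$. Over the free locus of $\Gamma$, the morphism $V^\circ/G\to Y_G/\Gamma$ is therefore a torsor under the split torus $T/Z(G)$. It is generically trivial by Hilbert's Theorem 90, which proves the second assertion.

The class of $U_i$ is $\gamma_i=\chi_i\circ[\ ,\ ]$, where $\chi_i$ is the restriction to $[G,G]$ of the central character of $U_i$. Every nontrivial character of $[G,G]$ arises in this way. So the $\gamma_i$ run through the nonzero elements of $\Am(G)$, and the two subspaces agree.

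Two elements of $G$ commute if and only if all forms in $\Am(G)$ vanish on their images in $\Gamma$, so the two conditions (C) are equivalent. The two conditions (D) are equivalent because $\dim U_i=p^{\ell(\gamma_i)}$. Condition (E) holds since all $r_i$ are equal to $1$.
\end{proof}

\begin{theo}
\label{thm.main}
Let $G_1$ and $G_2$ be admissible groups, with faithful representations $V_1$ and $V_2$. The following are equivalent.
\begin{itemize}
\item[(i)] The quotients $V_1/G_1$ and $V_2/G_2$ are stably birational.
\item[(ii)] The fields $K_{G_1}$ and $K_{G_2}$ are retracts of each other.
\item[(iii)] There is an isomorphism $\Br_\nr(K_{G_1})\cong\Br_\nr(K_{G_2})$ that preserves the index.
\item[(iv)] The groups $G_1$ and $G_2$ are isoclinic.
\end{itemize}
\end{theo}

\begin{proof}
The first three conditions are equivalent by Lemma \ref{lem.linear} and Theorem \ref{thm.grass}. Assume (iii). By Lemma \ref{lem.indexp} and Proposition \ref{prop.recon}, some isomorphism of the central quotients identifies $\Am(G_1)$ with $\Am(G_2)$. This is (iv).

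The implication (iv)$\Rightarrow$(i) is \cite[Thm.\ 6]{BB}. It also follows from Lemma \ref{lem.twist}, since by Proposition \ref{prop.index} the indices over $k(Y_G)^\Gamma$ depend only on $\Am(G)$.
\end{proof}

\begin{rema}
\label{rem.isomorphic}
Suppose that $p$ is odd, $G$ has exponent $p$, and $Z(G)=[G,G]$. Then $G$ is the extension of $\Gamma$ by $[G,G]$ whose cocycle is half the commutator. For admissible groups of this kind, condition (iv) means that $G_1$ and $G_2$ are \emph{isomorphic}.
\end{rema}

\subsection*{Retracts}
The correspondence between groups and quotients extends to retractions.

\begin{theo}
\label{thm.retract}
Let $G_1$ and $G_2$ be admissible. Then $K_{G_1}$ is a retract of $K_{G_2}$ if and only if there is a split surjection of finite groups $H_2\to H_1$, with $H_i$ isoclinic to $G_i$.
\end{theo}

\begin{proof}
Suppose that $K_{G_1}$ is a retract of $K_{G_2}$. Put $\Gamma_i=G_i/Z(G_i)$ and $M_i=\Am(G_i)$. By Lemmas \ref{lem.retract}, \ref{lem.indexp}, and \ref{lem.linear}, Proposition \ref{prop.recon} applies. Dualizing $\varphi$ and $\psi$, we obtain a decomposition
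$$
\Gamma_2=\Gamma_1\oplus\Gamma_0
$$
such that pullback along the projection to $\Gamma_1$ maps $M_1$ into $M_2$, and restriction to $\Gamma_1$ maps $M_2$ into $M_1$. Thus $M_2=M_1\oplus M_0$, where the forms in $M_0$ vanish on $\Gamma_1$.

Extend a basis of $\Gamma_1$ by a basis of $\Gamma_0$, and let $H_i$ be the extension of $\Gamma_i$ by $M_i^\vee$ given by \eqref{eqn.cocycle}. The $M_1^\vee$-component of the cocycle of $H_2$ is the pullback of the cocycle of $H_1$. Its $M_0^\vee$-component vanishes on $\Gamma_1\times\Gamma_1$. So the projection $H_2\to H_1$ is a homomorphism, split by the inclusion.

Conversely, let $H_2\to H_1$ be a split surjection. By \cite[Thm.\ 6]{BB}, it suffices to show that $K_{H_1}$ is a retract of $K_{H_2}$. Let $V_i^\circ$ be the free locus in a faithful representation of $H_i$, and consider
$$
(V_1^\circ\times V_2^\circ)/H_1\to(V_1^\circ\times V_2^\circ)/H_2\to V_1^\circ/H_1.
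$$
The variety in the middle is open in a vector bundle over $V_2^\circ/H_2$. The composite is the projection from a dense open subset of a vector bundle over $V_1^\circ/H_1$, so it has a rational section. Restricting to the domain of this section and to its preimage gives the retraction.
\end{proof}

\subsection*{Products}
Admissible quotients satisfy unique factorization.

\begin{theo}
\label{thm.products}
Let $G_1,\dots,G_a$ and $H_1,\dots,H_b$ be admissible. The linear quotients by $G_1\times\dots\times G_a$ and by $H_1\times\dots\times H_b$ are stably birational if and only if $a=b$ and, after reordering, $G_j$ is isoclinic to $H_j$ for all $j$.
\end{theo}

\begin{proof}
Sufficiency follows from Theorem \ref{thm.main}. For necessity, put $W_j=\Br_\nr(K_{G_j})$, and let $W$ be the unramified Brauer group of the product. A smooth projective unirational variety is simply connected, and its Brauer group is the torsion subgroup of its third integral cohomology (we may assume that the ground field is $\mathbb C$). So the K\"unneth formula gives
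$$
W=W_1\oplus\dots\oplus W_a.
$$

We apply Proposition \ref{prop.index} to $Y_{G_1}\times\dots\times Y_{G_a}$. Lengths add for forms on different direct summands. So the index of $(\alpha_1,\dots,\alpha_a)\in W$ is the product of the indices of the $\alpha_j$. In particular, the set of classes of index $p$ is the disjoint union of the sets $D_j^\circ\subset W_j$ of nonzero classes with a decomposable representative.

Join two classes of index $p$ when their sum has index at most $p$. No edge joins different sets $D_j^\circ$. Each $D_j^\circ$ is connected, because any two planes are met nontrivially by a third. It also spans $W_j$. So the summands $W_j$ are determined by $W$ and its index function, and we conclude by Theorem \ref{thm.main}.
\end{proof}

\section{Counting}
\label{sect:count}
Let $\Gamma$ have rank $d$, and put $E=\Gamma^\vee$ and $N=\binom d2$. We call a subspace $M\subset\wsq E$ \emph{admissible} if it satisfies conditions (C) and (D) of Section \ref{sect:grass} in place of $\Am(Y,\Gamma)$. Such a subspace has no nonzero common radical vector. So the admissible isoclinism classes with central quotient of rank $d$ correspond to the $\PGL(E)$-orbits of admissible subspaces.

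We use that the number of $m$-dimensional subspaces of $\F_p^N$ lies between $p^{m(N-m)}$ and $4p^{m(N-m)}$.

\begin{lemm}
\label{lem.proportion}
For $1\le m\le N$, the proportion of $m$-dimensional subspaces of $\wsq E$ that are not admissible is at most
$$
\tfrac16\,p^{2d-m}+p^{6d+m-N}.
$$
\end{lemm}

\begin{proof}
There are at most $p^{2d}/6$ subgroups of $\Gamma$ of rank $2$. The forms that vanish on one of them make up a hyperplane, and the proportion of $m$-dimensional subspaces in a given hyperplane is at most $p^{-m}$. There are at most $p^{6d}$ forms of length at most $3$. The proportion of $m$-dimensional subspaces that contain a given nonzero form is at most $p^{m-N}$.
\end{proof}

\begin{lemm}
\label{lem.stabilizer}
At most $p^{N^2/4-2d^2+O(d)}$ subspaces of $\wsq E$ have a nontrivial stabilizer in $\PGL(E)$.
\end{lemm}

\begin{proof}
Let $g\in\GL(E)$ be nonscalar, and put $h=\wsq g$. There are fewer than $p^{d^2}$ choices of $g$. So it suffices to show that at most $p^{N^2/4-3d^2+O(d)}$ subspaces $M$ are $h$-invariant. We distinguish two cases.

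First suppose that $h-\lambda$ has rank at least $30$ on $M$, for all $\lambda\in\F_p$. Let $m=\dim M$. We claim that for at least half of the tuples $(v_1,\dots,v_{12})\in M^{12}$, the $24$ vectors $v_i$, $hv_i$ are independent. Choose the $v_i$ successively, and let $B$ be the span of the vectors obtained so far, so that $\dim B\le 22$. The next vector $v$ fails only if $v\in B$, or $(h-\lambda)v\in B$ for some $\lambda$. Each of these $p+1$ conditions defines a subspace of $M$ of codimension at least $8$. The total probability of failure is at most $12(p+1)p^{-8}<1/2$, as claimed.

A given tuple with this property lies in at most $4p^{(m-24)(N-m)}$ invariant subspaces of dimension $m$. So the number of $M$ of dimension $m$ in the first case is at most
$$
8p^{12N-12m+(m-24)(N-m)}=8p^{(m-12)(N-m)}\le 8p^{(N-12)^2/4}.
$$
Summing over $m$ gives a bound of the required size, since $6N=3d^2-3d$.

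In the second case, $M$ is spanned by a subspace of some $\ker(h-\lambda)$ and $29$ further vectors. Choose $x\in E$ with $x$ and $gx$ independent. Modulo $x\wedge E$ we have
$$
(h-\lambda)(x\wedge y)\equiv gx\wedge gy,
$$
and this vanishes only when $gy\in\langle x,gx\rangle$. Hence $\ker(h-\lambda)$ has dimension at most $N-d+2$. The number of such $M$ is at most
$$
4(N+1)\,p^{1+29N+(N-d+2)^2/4}=p^{N^2/4-d^3/4+O(d^2)}.
\qedhere
$$
\end{proof}

\begin{theo}
\label{thm.count}
Fix a prime $p$.
\begin{itemize}
\item[(i)] Among the isoclinism classes of finite groups with central quotient $(\Z/p\Z)^d$, the proportion of admissible ones tends to $1$ as $d\to\infty$.
\item[(ii)] There are at least $p^{n^3/27-O(n^2)}$ groups of order $p^n$ whose linear quotients have isomorphic unramified Brauer groups and are pairwise not stably birational.
\end{itemize}
\end{theo}

\begin{proof}
Let $S\ge p^{\lfloor N^2/4\rfloor}$ be the number of all subspaces of $\wsq E$. At most $4(N+1)p^{N^2/4-d^2}=o(S)$ of them have a dimension $m$ with $|m-N/2|>d$. For the other values of $m$, the bound in Lemma \ref{lem.proportion} tends to $0$ uniformly. So only $o(S)$ subspaces are not admissible.

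Put $P=|\PGL(E)|\le p^{d^2}$. There are at least $(1-o(1))S/P$ admissible orbits. Counting free orbits and the other orbits separately, we see from Lemma \ref{lem.stabilizer} that the number of remaining orbits is at most
$$
o(S)/P+p^{N^2/4-2d^2+O(d)}=o(S/P).
$$
This proves (i).

For (ii), take $d=\lfloor n/3\rfloor$ and $m=2d$. For large $n$, at least half of the subspaces of dimension $m$ are admissible, by Lemma \ref{lem.proportion}. They form at least
$$
\tfrac12\,p^{2d(N-2d)-d^2}=p^{n^3/27-O(n^2)}
$$
orbits. By \eqref{eqn.cocycle}, each orbit gives an admissible group of order $p^{3d}$. We multiply it by a cyclic group of order $p^{n-3d}$, which does not change the isoclinism class. By Lemma \ref{lem.indexp}, all these groups have
$$
\Br_\nr(K_G)\cong(\Z/p\Z)^{N-2d}.
$$
Their quotients are pairwise not stably birational by Theorem \ref{thm.main}.
\end{proof}

\begin{exam}
\label{exa.suzuki}
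Let $q=p^d$ with $d\ge 9$, let $s\in(\Z/d\Z)^\times$, and put $\sigma(x)=x^{p^s}$ for $x\in\F_q$. We define a group $G_s$ on the set $\F_q\times\F_q$ by
$$
(x,u)(y,v)=(x+y,\,u+v+x\sigma(y)).
$$
For $p=2$ and $d$ odd, these are Suzuki $2$-groups in the sense of Higman \cite{higmansuzuki}, and $s=(d+1)/2$ gives a Sylow $2$-subgroup of the simple group $\mathrm{Sz}(q)$.

The commutator is given by $x\sigma(y)-\sigma(x)y$. It vanishes only when $x$ and $y$ are dependent over $\F_p$. So $\Gamma=\F_q$, and (C) holds. The space $\Am(G_s)$ consists of the forms
$$
\Tr_{\F_q/\F_p}\big(\lambda(x\sigma(y)-\sigma(x)y)\big),\qquad\lambda\in\F_q.
$$
For $\lambda\ne 0$, the radical is defined by $\lambda\sigma(y)=\sigma^{-1}(\lambda y)$. The ratio of two nonzero solutions is fixed by $\sigma^2$, so the radical has dimension at most $2$. The rank is even and at least $d-2$, hence at least $8$. Thus $G_s$ is admissible, and
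$$
\Br_\nr(K_{G_s})\cong(\Z/p\Z)^{d(d-3)/2}
$$
for every $s$.

To compare these groups, we extend scalars to $\overline{\F}_p$. The functions $x_i=x^{p^i}$, $i\in\Z/d\Z$, form a basis of $\Gamma^\vee\otimes\overline{\F}_p$, and Frobenius sends $x_i$ to $x_{i+1}$. The space $\Am(G_s)\otimes\overline{\F}_p$ is spanned by the elements $x_i\wedge x_{i+s}$, which we view as the edges of a $d$-cycle. By the Pl\"ucker relations, a decomposable element cannot involve two disjoint edges. So the decomposable elements define a union of $d$ projective lines
$$
L_i=\PP\big(x_i\wedge\langle x_{i-s},x_{i+s}\rangle\big).
$$
The line $L_i$ meets only $L_{i-s}$ and $L_{i+s}$, and Frobenius sends $L_i$ to $L_{i+1}$.

An isoclinism between $G_s$ and $G_t$ induces a permutation of the indices that commutes with $i\mapsto i+1$, and hence is a translation. It preserves incidence, so $t=\pm s$. Conversely, $\Am(G_s)=\Am(G_{-s})$. By Theorem \ref{thm.main}, the linear quotients by $G_s$ and $G_t$ are stably birational if and only if
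$$
t\equiv\pm s\pmod d.
$$
For $d=9$ we obtain three groups of order $p^{18}$, each with unramified Brauer group $(\Z/p\Z)^{27}$, whose quotients have three different stable birational types.
\end{exam}

\begin{thebibliography}{99}

\bibitem{blanchet}
A.~Blanchet, Function fields of generalized Brauer--Severi varieties, \emph{Comm. Algebra} 19 (1991), 97--118.

\bibitem{Bog}
F.~A. Bogomolov, The Brauer group of quotient spaces by linear group actions, \emph{Math. USSR-Izv.} 30 (1988), 455--485.

\bibitem{BB}
F.~Bogomolov and C.~B\"ohning, Isoclinism and stable cohomology of wreath products, in \emph{Birational geometry, rational curves, and arithmetic}, Springer, New York, 2013, 57--76.

\bibitem{BT}
F.~Bogomolov and Yu.~Tschinkel, Reconstruction of function fields, \emph{Geom. Funct. Anal.} 18 (2008), 400--462.

\bibitem{chow}
W.-L. Chow, On the geometry of algebraic homogeneous spaces, \emph{Ann. of Math.} 50 (1949), 32--67.

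\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group), in \emph{Algebraic groups and homogeneous spaces}, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

\bibitem{GLX}
T.~Gong, J.~Liang, and S.~Xu, Retract rational complex varieties that are not stably rational, arXiv:2612.20331.

\bibitem{green}
J.~A. Green, On the number of automorphisms of a finite group, \emph{Proc. Roy. Soc. London Ser. A} 237 (1956), 574--581.

\bibitem{higman}
G.~Higman, Enumerating $p$-groups. I. Inequalities, \emph{Proc. London Math. Soc.} 10 (1960), 24--30.

\bibitem{higmansuzuki}
G.~Higman, Suzuki $2$-groups, \emph{Illinois J. Math.} 7 (1963), 79--96.

\bibitem{hogadi}
A.~Hogadi, Products of Brauer--Severi surfaces, \emph{Proc. Amer. Math. Soc.} 137 (2009), 45--50.

\bibitem{hoshi}
A.~Hoshi, Birational classification of fields of invariants for groups of order $128$, \emph{J. Algebra} 445 (2016), 394--432.

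\bibitem{HKK}
A.~Hoshi, M.~Kang, and B.~E. Kunyavskii, Noether's problem and unramified Brauer groups, \emph{Asian J. Math.} 17 (2013), 689--714.

\bibitem{HKY}
A.~Hoshi, M.~Kang, and A.~Yamasaki, Degree three unramified cohomology groups and Noether's problem for groups of order $243$, arXiv:1710.01958.

\bibitem{kapranov}
M.~M. Kapranov, On the derived category of coherent sheaves on Grassmann manifolds, \emph{Math. USSR-Izv.} 24 (1985), 183--192.

\bibitem{KM}
N.~A. Karpenko and A.~S. Merkurjev, Essential dimension of finite $p$-groups, \emph{Invent. Math.} 172 (2008), 491--508.

\bibitem{kollar}
J.~Koll\'ar, Conics in the Grothendieck ring, \emph{Adv. Math.} 198 (2005), 27--35.

\bibitem{KT}
A.~Kresch and Yu.~Tschinkel, Unramified Brauer group of quotient spaces by finite groups, arXiv preprint, January 2024.

\bibitem{MPW}
A.~S. Merkurjev, I.~A. Panin, and A.~R. Wadsworth, Index reduction formulas for twisted flag varieties. I, \emph{$K$-Theory} 10 (1996), 517--596.

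\bibitem{moravec}
P.~Moravec, Unramified Brauer groups and isoclinism, arXiv:1203.2422.

\bibitem{peyre}
E.~Peyre, Unramified cohomology of degree $3$ and Noether's problem, \emph{Invent. Math.} 171 (2008), 191--225.

\bibitem{saltman}
D.~J. Saltman, Noether's problem over an algebraically closed field, \emph{Invent. Math.} 77 (1984), 71--84.

\bibitem{STZ}
F.~Scavia, Yu.~Tschinkel, and Zh.~Zhang, Noether's problem for alternating groups, arXiv:2612.15264.

\bibitem{SVdB}
A.~Schofield and M.~Van den Bergh, The index of a Brauer class on a Brauer--Severi variety, \emph{Trans. Amer. Math. Soc.} 333 (1992), 729--739.

\bibitem{sims}
C.~C. Sims, Enumerating $p$-groups, \emph{Proc. London Math. Soc.} 15 (1965), 151--166.

\end{thebibliography}

\end{document}
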